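\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{The Components of Maximal Dimension of the Moduli Space of Surfaces with $p_g=q=1$, $K^2=5$ and Albanese Genus 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the moduli space of minimal surfaces of general type with $p_g=q=1$, $K^2=5$ and Albanese fibres of genus 2. We prove that it has dimension 3, and that exactly three irreducible components have this dimension. Each of them is a connected component. One consists of Catanese's bidouble covers, and the other two are given by new explicit equations.

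We then classify the surfaces for which the direct image of the canonical sheaf splits, and construct further components of dimensions 2 and 1. In particular the moduli space has at least eight connected components.
\end{abstract}

\section{Introduction}

A minimal surface of general type with $p_g=q=1$ is fibred over an elliptic curve by its Albanese map. When the fibres have genus 2, one has $2\le K^2\le 6$ \cite{Xiao}. The moduli spaces for $K^2=2$ and $K^2=3$ were determined in \cite{Cat81,Hor} and \cite{CC,CP}. Catanese and Pignatelli \cite[Problem II]{CP} asked for the number of irreducible and connected components in the remaining cases. For $K^2=4$, Pignatelli \cite{Pig} described eight irreducible components.

This paper concerns the moduli space $\cM=\cM^{5,2}_{1,1}$ for $K^2=5$. Examples were given by Catanese \cite{Cat99} and Ishida \cite{Ish}. Ling \cite[Theorem 1.1]{Ling} proved that Catanese's surfaces form an irreducible and connected component $\cM_C$ of dimension 3. To our knowledge no other component has been described. We determine the dimension of $\cM$ and all the components that attain it.

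\begin{theorem}\label{main}
For the canonical model $X$ of any surface in $\cM$,
\[1\le \dim_{[X]}\cM\le \dim\Ext^1(\Omega_X,\cO_X)\le 3.\]
The space $\cM$ has exactly three irreducible components of dimension 3, namely $\cM_C$ and the components $\cN_0,\cN_1$ of Section 2. Each is a unirational connected component of $\cM$, and all its canonical models have smooth Kuranishi space.
\end{theorem}

The proof has three steps.

First we express $\dim\Ext^1(\Omega_X,\cO_X)$ in terms of bicanonical sections vanishing at the critical points of the Albanese map. This idea comes from \cite{Pig}, where it is credited to Catanese. We apply it to the canonical model, with no hypothesis on the fibres.

Next we study the period map of the fibres in a family with three moduli. We show that a general member has a symmetry covering $-1$ on the Albanese curve. One ingredient is a version of the rigidity argument of Faltings \cite{Fal}.

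Finally, this symmetry leaves very few possibilities for the monodromy of the Weierstrass points, and we recover the equation of the surface from it.

\medskip
In the last section we turn to smaller components. Write $f$ for the Albanese map.

\begin{theorem}\label{second}
The surfaces in $\cM$ with $f_*\omega_S$ decomposable form exactly three connected components, each irreducible of dimension 2. The surfaces with $f_*\omega_S$ indecomposable include an irreducible component of dimension 2 and one of dimension 1, lying in different connected components. Hence $\cM$ has at least eight connected components, and the dimensions of its irreducible components are exactly $1$, $2$ and $3$.
\end{theorem}

The 2-dimensional components come from gluing elliptic curves along their 3-torsion, following Xiao \cite[\S3]{Xiao} and Frey--Kani \cite{FK}. We do not determine all components of dimensions 1 and 2 with $f_*\omega_S$ indecomposable, so the total number of components remains open.

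\medskip
\noindent\textbf{Notation and conventions.}
We work over $\CC$. For a relatively minimal genus 2 fibration $f:S\to B$ over an elliptic curve, $X$ is the relative canonical model, $X_b$ its fibre over $b$, and $F$ the class of a fibre. We put $V_n=f_*\omega_S^{\otimes n}$. The hyperelliptic involution is $j$, the conic bundle $X/j$ is $\cC$, and $R\subset X$ is the curve fixed by $j$. We identify $R$ with its image in $\cC$. Linear and numerical equivalence are written $\sim$ and $\equiv$.

Suppose that all fibres of $X$ are stable. Let $\delta_0$ and $\delta_1$ be the numbers of non-separating and separating nodes in the fibres of $S$. Then
\begin{equation}\label{noether}
10\chi(\cO_S)=10\deg V_1=\delta_0+2\delta_1,\qquad K_S^2=2\chi(\cO_S)+\delta_1 .
\end{equation}

If $V_1$ is indecomposable of degree 1, we choose the origin $0\in B$ so that $\det V_1=\cO_B(0)$. Then, by \cite{Ati},
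\begin{equation}\label{atiyah}
S^2V_1=\cO_B(\eta_1)\oplus\cO_B(\eta_2)\oplus\cO_B(\eta_3),
\end{equation}
where the $\eta_k$ are the points of order 2. We denote by $\varphi_k$ a nonzero section of the $k$-th summand.

\section{Two new families}

Let $(\alpha,\beta,\gamma)\in\CC^3$ be general. Consider the elliptic curve
\[B':\quad v^2=u(u^2+\gamma u+1),\]
and let $b_0,b_\infty$ be its points over $u=0,\infty$. The involution $\sigma(u,v)=(1/u,-v/u^2)$ has no fixed points. Put $B=B'/\sigma$, $h=u^2+\beta u+1$ and
\begin{equation}\label{G}
\begin{split}
G_1&=\alpha h\,(x-\alpha)^2-(\alpha^2-1)^2x,\\
G_2&=\alpha h\,(\alpha x-1)^2-(\alpha^2-1)^2u^2x .
\end{split}
\end{equation}
For $\epsilon\in\{0,1\}$, let $S'_\epsilon\to B'$ be the relatively minimal fibration with generic fibre
\begin{equation}\label{eq}
z^2=u^\epsilon\,h\,x\,G_1G_2 .
\end{equation}
Since $G_2=u^2x^2G_1(1/u,1/x)$, the involution $\sigma$ lifts to $S'_\epsilon$ by
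\begin{equation}\label{lift}
(x,z)\longmapsto\bigl(1/x,\ z/(u^{3+\epsilon}x^3)\bigr).
\end{equation}
We denote the free quotient by $S_\epsilon=S_\epsilon(\alpha,\beta,\gamma)$.

\begin{lemma}\label{invariants}
The surface $S_\epsilon$ belongs to $\cM$. Its Albanese fibres are stable and $V_1$ is indecomposable.
\end{lemma}

\begin{proof}
The curves $G_1=0$ and $G_2=0$ have bidegree $(2,2)$ in $\PP^1_u\times\PP^1_x$. The discriminant of $G_1$ with respect to $x$ is
\[(\alpha^2-1)^2\bigl(4\alpha^2h+(\alpha^2-1)^2\bigr).\]
Thus $G_1=0$ is irreducible, has two simple branch points over $\PP^1_u$, and has a node at $(\infty,\alpha)$. It also passes through $(0,1/\alpha)$. The symmetric statements hold for $G_2$.

Both curves meet $x=0$ and $x=\infty$ transversally, exactly over the roots of $h$. These four points and the two nodes account for the whole intersection number $8$ of the two curves. So the union of $G_1G_2=0$ with $x=0,\infty$ has six ordinary triple points, with no vertical tangent, and no other singularity.

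Let $t$ be a local parameter on $B'$. At $b_0$ and $b_\infty$, three of the six branch points have mutual distances of order exactly $t^2$, and the other three stay apart. The same holds at the four zeros of $h$ after the substitution $x=x'/t$. In each case the exact power of $t$ in the right side of \eqref{eq} is even. Hence these six fibres consist of two smooth elliptic curves meeting transversally at one point.

The other singular fibres are eight irreducible curves with one node. Therefore $S_\epsilon\to B$ has $(\delta_0,\delta_1)=(4,3)$, and \eqref{noether} gives $\chi=1$, $K^2=5$.

Let $\epsilon=0$. The forms
\[\omega_1=h(x-\alpha)\,dx/z,\qquad \omega_2=h(\alpha x-1)\,dx/z\]
are a basis of the pull-back of $V_1$ away from $b_0,b_\infty$. A basis at $b_0$ is $t\omega_1,\omega_2$, and a basis at $b_\infty$ is $t^{-2}\omega_1,t^{-1}\omega_2$. So the pull-back is $\cO(2b_\infty-b_0)\oplus\cO(b_\infty)$. For $\epsilon=1$ it is twisted by $\cO(b_\infty-b_0)$. In both cases $V_1$ is semistable of degree 1. Hence it is indecomposable and $p_g=q=1$.
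\end{proof}

Let $\cN_\epsilon$ be the closure in $\cM$ of the set of surfaces $S_\epsilon(\alpha,\beta,\gamma)$.

\begin{pro}\label{new}
The sets $\cM_C,\cN_0,\cN_1$ are three distinct unirational subvarieties of $\cM$ of dimension 3.
\end{pro}

\begin{proof}
On $S_\epsilon$ the curve $R$ has two connected components. The first, $A\cong B'$, is the image of $x=0$ and has degree 2 over $B$. The second is the image of $G_1=0$ and has degree 4. There is a unique reducible fibre $F_*$ in which $A$ meets only one component, and $F_*|_A=b_0+b_\infty$.

So the surface determines $B'$, $\sigma$, $\{b_0,b_\infty\}$ and the zeros of $h$, and hence $\beta,\gamma$ up to finitely many choices. It determines $x$ up to inversion and a factor in $\CC(B')^*$. The product of the roots of $G_1$ divided by that of $G_2$ is $\alpha^4$, so $\alpha$ is also determined up to finitely many choices. Thus $\dim\cN_\epsilon=3$.

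Along $x=0$, the differential $dz$ is a rational section of the conormal bundle, which is $\cO_A(K)$ by adjunction. It has order $2$ at each zero of $h$, order $\epsilon$ at $b_0$ and order $-6-\epsilon$ at $b_\infty$. The zero divisor of $h$ is equivalent to $4b_\infty$. Therefore
\[\cO_A(K-F_*)\cong\cO_{B'}\bigl((\epsilon-1)(b_0-b_\infty)\bigr).\]
This intrinsically defined bundle is trivial only for $\epsilon=1$, so $\cN_0\ne\cN_1$.

The family $\cM_C$ is parametrized by a conic in a net and a line in a pencil, and its surfaces have a curve $R$ with five connected components \cite[Sections 2 and 4]{Ling}. So it differs from both.
\end{proof}

\section{Every surface has at most three first order deformations}

Let $S$ be any surface in $\cM$. Since $B$ is elliptic, $X$ is its canonical model. We recall the structure theorem of Catanese--Pignatelli \cite[Lemmas 4.1, 4.3 and Theorem 4.13]{CP}. There is an exact sequence
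\[0\to S^2V_1\to V_2\to\cO_\tau\to0,\]
where $\tau$ is an effective divisor of degree $K^2-2\chi=3$. Near a point $b\in B$ with parameter $t$, the surface $X$ is defined in the smooth part of $\PP(1,1,2,3)\times B$ by
\begin{equation}\label{local}
t^my=g_2(x_0,x_1;t),\qquad z^2=g_6(x_0,x_1,y;t).
\end{equation}
Here $m$ is the multiplicity of $b$ in $\tau$, and $\omega_X=\cO_X(1)$. If $m>0$, then $g_2(x_0,x_1;0)\ne0$ and $y^3$ occurs in $g_6(x_0,x_1,y;0)$. In that case $P$ denotes the point $x_0=x_1=0$ of $X_b$; it does not lie on $R=\{z=0\}$. Globally $z$ generates the line bundle $\det V_1\otimes\cO_B(\tau)$, so
\begin{equation}\label{classR}
R\equiv 3K-4F .
\end{equation}

\begin{lemma}\label{disc}
The curve $R$ is reduced and finite of degree 6 over $B$. Its discriminant $D$ has degree 4. Let $\mu$ be the multiplicity of $b$ in $D$.
\begin{enumerate}
\item If $\mu=0$, then $X_b$ is stable of compact type. If $\mu>0$, then $X_b$ has a singular point on $R$.
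\item If $\mu=1$, then $X_b$ is stable with exactly one non-separating node.
\item If $\mu=2$, then $X_b$ has only nodes and possibly an ordinary cusp, and $X$ is smooth at the cusp.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $R$ is reduced because $X$ is normal, and $\chi(\cO_R)=-2$ by \eqref{classR}. Its horizontal part $R_h$ has $\chi(\cO_{R_h})\le0$, since every component dominates $B$. A vertical component can occur only where $m=0$. It is then a $\PP^1$ meeting $R_h$ in length 6, so it lowers $\chi$ by 5. Hence there is none, and $\deg D=-2\chi(\cO_R)=4$.

Statement 1 follows from \eqref{local}. If $R$ has $r$ branches over $b$, with total delta invariant $\delta$, then $\mu=6-r+2\delta$. If $\mu\le 2$, the fibre $R_b$ therefore has at least four points. So for $m>0$ the form $g_2(x_0,x_1;0)$ is not a square, and $P$ is a node of $X_b$. Elsewhere $X$ has the local form $z^2=g(x,t)$. A triple root of $g(x,0)$ forces $\mu=2$ and $R$ smooth there. This gives 2 and 3.
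\end{proof}

Let $\Delta$ be the support of $D$. Since $R$ is always reduced, its connected components and their degrees over $B$ are preserved under deformation.

\begin{lemma}\label{Q}
We have $\dim\Ext^1(\Omega_X,\cO_X)=1+\dim\cQ$ for a subspace $\cQ\subset H^0(S^2V_1)$ with the following properties. As bicanonical sections, its elements vanish at all singular points of the fibres, and they annihilate the Kodaira--Spencer classes of the smooth fibres.
\end{lemma}

\begin{proof}
Since $10\chi-2K^2=0$, the spaces $\Ext^1(\Omega_X,\cO_X)$ and $\Ext^2(\Omega_X,\cO_X)$ have the same dimension; see \cite{BW} for the passage from $S$ to $X$. The second space is dual to $H^0(\Omega_X\otimes\omega_X)$. Consider
\[0\to\omega_X\xrightarrow{\,dt\,}\Omega_X\otimes\omega_X\to\Omega_{X/B}\otimes\omega_X\to0 .\]
Put $\mathcal W=f_*(\Omega_{X/B}\otimes\omega_X)$, and let $\cQ$ be the image of $H^0(\Omega_X\otimes\omega_X)$ in $H^0(\mathcal W)$. The dimension formula follows from $p_g=1$. On a smooth fibre the connecting map is the pairing with the Kodaira--Spencer class, so $\cQ$ annihilates that class.

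We show that $\mathcal W$ is torsion free. Locally over $B$, the equations \eqref{local} give a locally free resolution
\[0\to\cO_X(-2)\oplus\cO_X(-6)\to\Omega_{\PP(1,1,2,3)}|_X\to\Omega_{X/B}\to0 .\]
By the snake lemma, the kernel of $t$ on $\Omega_{X/B}\otimes\omega_X$ is a subsheaf of $\cO_{X_b}(-1)\oplus\cO_{X_b}(-5)$. This sheaf has no sections, because $X_b$ is a weighted complete intersection.

So the natural map $\Omega_{X/B}\to\omega_X$ embeds $\mathcal W$ in $V_2$. The image of that natural map is $J\omega_X$, where $J$ is the Jacobian ideal of $f$. Hence sections of $\mathcal W$ vanish at the singular points of the fibres.

Near $P$ we may set $y=1$, and $X$ becomes the hypersurface $g_2=t^m$. There $J\subset(x_0,x_1)$ and $\cO_X/(x_0,x_1)=\CC[t]/(t^m)$. The coefficient of $y$ in a section of $\mathcal W$ is thus divisible by $t^m$. This says that $\mathcal W\subset S^2V_1$.
\end{proof}

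\begin{pro}\label{bound}
Suppose that $V_1$ is indecomposable. Then $\dim\cQ\le2$. If equality holds, there are $a,a'\in B$ such that the base locus of $\cQ$ on $\PP(V_1)$ projects onto $\{\pm a\pm a'\}$, and $\Delta$ is contained in this set.
\end{pro}

\begin{proof}
We identify $\PP(V_1)$ with the symmetric product $B^{(2)}$, mapping to $B$ by the sum \cite{Ati,CC}. The three sections of $S^2V_1$ define the morphism
\[B^{(2)}\to(B/\pm1)^{(2)}=\PP^2 .\]
Its fibres consist of the pairs $\{\pm a,\pm a'\}$. By Lemma \ref{disc}, every fibre of $X$ over $\Delta\ne\emptyset$ has a singular point other than $P$. This point has an image in $\PP(V_1)$, which is a base point of $\cQ$. Both assertions follow.
\end{proof}

When $V_1$ is decomposable we have $\dim\cQ\le1$ by Proposition \ref{split}, whose proof is independent of Sections 4 and 5. We obtain the following.

\begin{cor}\label{smooth}
The inequalities of Theorem \ref{main} hold. Every 3-dimensional irreducible component of $\cM$ is a connected component. Its surfaces have $V_1$ indecomposable and $\dim\cQ=2$, and their canonical models have smooth Kuranishi space.
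\end{cor}

\begin{proof}
The lower bound is the known estimate $\dim\ge10\chi-2K^2+p_g$ for surfaces with $q=1$, which follows from work of Ran and Clemens; see \cite{Cle} and \cite[Introduction]{Pig}. The upper bound has just been proved. At any point of a 3-dimensional component, the Kuranishi space of $X$ has dimension at least 3 and embedding dimension at most 3. So it is smooth, and no other component passes through that point.
\end{proof}

\section{Surfaces with three moduli have an extra symmetry}

In this section and the next, $X$ is a general member of a 3-dimensional component. Let $\mathcal X\to\cB\to U$ be its Kuranishi family with the relative Albanese map, where $U$ is a small 3-dimensional polydisc. As $X$ is general, $\Delta$ extends to $s\le 4$ disjoint sections of $\cB\to U$, along which the multiplicities of $D$ are constant. We keep the letters $\Delta,\tau,V_1$ for the extended objects. Let $\Delta^*$ be the part of $\Delta$ where $\mu\ge3$. It consists of at most one section.

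Over $\cB\setminus\Delta$ the Jacobians of the fibres are principally polarized abelian surfaces. Let $\theta:S^2V_1\to\Omega^1_{\cB}$ be the codifferential of their period map.

\begin{lemma}\label{poles}
The map $\theta$ extends to $S^2V_1\to\Omega^1_{\cB}(\log\Delta)(\Delta^*)$.
\end{lemma}

\begin{proof}
Let $\xi$ be a local vector field tangent to $\Delta$, and let $w,w'$ be local sections of $V_1$. The field $\xi$ is locally bounded in the Poincar\'e metric of the complement of $\Delta$. So the Schwarz lemma gives
\begin{equation}\label{schwarz}
|\theta(ww')(\xi)|\le C\,\|w\|\,\|w'\|
\end{equation}
for the Hodge norm. The function $\|w\|^2$ is locally integrable on each fibre of $\cB\to U$, because $w\wedge dt$ is a holomorphic 2-form. Thus $\theta(ww')(\xi)$ has at most a simple pole.

Suppose $\mu\le2$, and use Lemma \ref{disc}. A node contributes $O(|\log|t||)$ to $\|w\|^2$. A cusp, where $t=z^2-x^3$ in suitable coordinates, contributes $O(|t|^{-1/3})$. So there is no pole.
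\end{proof}

Put $\Omega=\Omega^1_{\cB}(\log\Delta)|_B$, and let $T$ be the tangent space of $U$ at the point corresponding to $X$. We have
\[0\to T^\vee\otimes\cO_B\to\Omega\to\Omega_B(\Delta)\to0 .\]
The connecting map of the dual sequence is the Kodaira--Spencer map $\kappa:T\to H^1(T_B(-\Delta))$, whose target has dimension $s$. Since $\Omega_B$ is trivial, Serre duality shows that the image of $H^0(\Omega)$ in $H^0(\Omega_B(\Delta))$ has dimension $s-\operatorname{rank}\kappa$.

\begin{lemma}\label{four}
The map $\kappa$ is injective, and $D=\Delta$ consists of four distinct points $\pm a\pm a'$.
\end{lemma}

\begin{proof}
An element $\xi$ of $\ker\kappa=H^0(\Omega^\vee)$ gives, by contraction, an element
\[\theta_\xi\in\Hom(S^2V_1,\cO_B(\Delta^*)).\]
At a general point of $U$ the map $\xi\mapsto\theta_\xi$ is injective. Otherwise there would be a curve in $U$ along which $(B,\Delta)$ and the family of polarized Jacobians are constant. By Torelli's theorem the corresponding surfaces would all be isomorphic, which is impossible in a Kuranishi family.

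Suppose $\Delta^*\ne\emptyset$. Then $s\le2$, while $\dim\ker\kappa\le1$ by \eqref{atiyah}. So $s=2$ and $D=3\eta_k+b$ for some $k$ and $b$, and some $\theta_\xi$ is the projection onto $\cO_B(\eta_k)$. It defines a nonzero map $V_1\to V_1^\vee(\eta_k)$ of stable bundles of equal slope, so $\det\theta_\xi\neq0$.

The Hodge metric on $\det V_1$ has semipositive curvature, so $\log\|\det\theta_\xi\|$ is subharmonic on $B\setminus\Delta$. It is bounded above by \eqref{schwarz}, and is therefore constant. But $X_b$ has a non-separating node, so the norm of a generator of $\det V_1$ tends to infinity at $b$. Then $\|\det\theta_\xi\|$ tends to $0$ there, a contradiction.

Hence $\Delta^*=\emptyset$, the map $\kappa$ is injective, and $s\ge3$. In particular $D$ has a simple point, so the period map is not constant on $B$. As $H^0(S^2V_1)$ generates $S^2V_1$ generically, its image in $H^0(\Omega_B(\Delta))$ is nonzero. Therefore $s-3\ge1$. The last assertion follows from Proposition \ref{bound}.
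\end{proof}

Thus $\Delta$ is invariant under $-1$ and contains no 2-torsion point. All fibres are stable, and we have a morphism $\Phi:\cB\to\overline{\cM}_2$ to the stack of stable curves.

\begin{lemma}\label{subm}
The morphism $\Phi$ is a submersion along $B$. Consequently $\tau+\Delta$ is reduced, and the general fibre of $X$ has automorphism group $\langle j\rangle$.
\end{lemma}

\begin{proof}
The image of $H^0(\Omega)$ in $H^0(\Omega_B(\Delta))$ is a line. So $H^0(\Omega(-b))=0$ for general $b\in B$. By Riemann--Roch, $\Omega$ has no subbundle of slope greater than 1. Its rank and degree are 4, so it is semistable of slope 1.

The kernel of $H^0(S^2V_1)\to H^0(\Omega_B(\Delta))$ is a proper subspace containing $\cQ$, so it equals $\cQ$. No $\varphi_k$ lies in $\cQ$, since otherwise the pencil $\cQ$ would have a base point over $\eta_k$. Thus $\theta:S^2V_1\to\Omega$ is nonzero on each summand of \eqref{atiyah}. These summands are pairwise non-isomorphic, and semistable bundles of slope 1 form an abelian category. It follows that $\theta$ is injective with locally free cokernel.

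The cotangent bundle of $\overline{\cM}_2$ with logarithmic poles along the whole boundary pulls back to $V_2$. The residue along the divisor of reducible curves is evaluation at $P$. So $S^2V_1$ is the pull-back of the cotangent bundle with logarithmic poles only along the other boundary divisor, and $\theta$ is the logarithmic codifferential of $\Phi$. That boundary divisor pulls back to the reduced divisor $\Delta$. Hence $\Phi$ is a submersion. The consequences hold because $X$ is general.
\end{proof}

\begin{pro}\label{inv}
The pair $(\cC,R)$ has an involution $\iota$ covering $-1$ on $B$, with the following properties.
\begin{enumerate}
\item The fibre $X_0$ is smooth, and $\iota$ is the identity on $\cC_0$.
\item If $\eta_k\notin\tau$, then $\iota$ has no fixed point on $R_{\eta_k}$.
\item If $\eta_k\in\tau$, then $\iota$ is the identity on $\cC_{\eta_k}$. Near $\eta_k$, the bundle $V_2$ is obtained from \eqref{atiyah} by replacing $\cO_B(\eta_k)$ with $\cO_B(2\eta_k)$.
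\end{enumerate}
\end{pro}

\begin{proof}
Let $r:B\to\PP^1$ be the quotient by $-1$. Write $r_0=r(0)$, $e_k=r(\eta_k)$ and $r(\Delta)=\{d_1,d_2\}$. Normalize the $e_k$ to be constant on $U$. Since $\kappa$ is injective, $(r_0,d_1,d_2)$ are local coordinates on $U$.

Now fix $d_1,d_2$ and vary $r_0$. The base curves are $w^2=(r-r_0)\prod_k(r-e_k)$. The lift of $\partial/\partial r_0$ that preserves $r$ is
\[\xi=\frac{\partial}{\partial r_0}-\frac{w}{2(r-r_0)}\frac{\partial}{\partial w}.\]
It is tangent to $\Delta$, and regular except for a simple pole along the zero section. Hence
\[\theta_\xi\in\Hom(S^2V_1,\cO_B(0))=0 .\]
So near the origin, the classifying map to the Kuranishi space of the curve $X_0$ is constant on the level curves of $r$. In particular its restriction to $B$ is even. As $\tau$ is reduced, $0\notin\tau$. We also obtain, near $0$, an isomorphism $X\cong(-1)^*X$ that is the identity on $X_0$.

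The scheme $\operatorname{Isom}_B(X,(-1)^*X)$ is finite and unramified over $B$ \cite{DM}. By Lemma \ref{subm}, its part dominating $B$ is an \'etale double cover whose sheets differ by $j$. So the isomorphism extends to all of $B$ up to $j$. It induces the involution $\iota$, and also an involution of $S^2V_1$.

The latter preserves the summands of \eqref{atiyah}. It fixes each $\varphi_k$, because $\varphi_k(0)\ne0$. On the fibre at $\eta_k$ it therefore acts by $-1$ on the $k$-th summand and by $+1$ on the other two. So a lift of $\iota$ to $X_{\eta_k}$ acts on $H^0(\omega_{X_{\eta_k}})$ with eigenvalues $1,-1$. Let $w_+,w_-$ be eigenvectors; then $w_+w_-$ spans the $k$-th summand.

If $X_{\eta_k}$ is smooth, this lift is an involution different from $j$. It fixes no Weierstrass point, since stabilizers of points are cyclic. This proves 2.

If $\eta_k\in\tau$, then $ty=g_2$. The lift acts trivially on the fibre of $\omega^{\otimes2}$ at the node $P$, and it changes the sign of $t$. Hence $g_2(x_0,x_1;0)$ is anti-invariant, and is a multiple of $w_+w_-$. This proves the assertion on $V_2$. It also shows that the lift preserves each elliptic component and acts on it by $\pm1$. So $\iota$ is the identity on $\cC_{\eta_k}$.
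\end{proof}

\section{There are exactly three components of dimension 3}

The divisor $\tau$ is reduced, invariant under $-1$, and does not contain $0$. After renumbering the $\eta_k$, there are two cases:
\[\text{(I)}\ \ \tau=\eta_1+\eta_2+\eta_3,\qquad\quad \text{(II)}\ \ \tau=\eta_1+p+(-p)\ \text{ with }2p\ne0 .\]

In case (I), Proposition \ref{inv} gives $V_2\cong\cO_B(2\cdot0)^{\oplus3}$. By \cite[Theorem 4.7]{Ling}, a surface in $\cM$ with $V_1$ indecomposable, $\det V_1=\cO_B(0)$, and this $V_2$ and $\tau$, belongs to $\cM_C$.

From now on we assume case (II). Let $\PP^1_u\to B/\pm1$ be the double cover branched at $e_2,e_3$. Choose $u$ so that the covering involution is $u\mapsto1/u$ and $u=0,\infty$ lie over $e_1$. The normalized fibre product $B'$ of $B$ and $\PP^1_u$ is an \'etale double cover of $B$. It has an equation $v^2=u(u^2+\gamma u+1)$, with covering involution $\sigma$ as in Section 2.

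We mark pull-backs to $B'$ with a prime. Let $\iota'$ be the lift of $\iota$ to $\cC'$ that covers $v\mapsto-v$. The smooth surface $X'$ has six reducible fibres. Two lie over $u=0,\infty$, and four over the roots of a polynomial $h=u^2+\beta u+1$. These two sets are the orbits of $\langle\sigma,\iota'\rangle$ on the reducible fibres.

\begin{lemma}\label{config}
The curve $R'$ is the disjoint union of two sections $\Sigma_1,\Sigma_2$ and two irreducible bisections $C_1,C_2$. All four are preserved by $\iota'$, and $\sigma$ exchanges the indices. Over $u=0,\infty$ the two sections meet the same component of the fibre. Over $h=0$ each component of the fibre meets one section, and meets each $C_i$ once.
\end{lemma}

\begin{proof}
By Proposition \ref{inv}, the degree 6 cover $R/\iota\to B/\pm1$ is branched only at $e_2,e_3,d_1,d_2$. The monodromies $\rho_2,\rho_3$ at $e_2,e_3$ are involutions without fixed points. The monodromies $\nu_1,\nu_2$ at $d_1,d_2$ are transpositions, and $\rho_2\rho_3\nu_1\nu_2=1$.

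The product $\rho_2\rho_3$ is trivial or has cycle type $(2,2)$ or $(3,3)$. The last is not a product of two transpositions. So, up to conjugation, $\rho_2=(12)(34)(56)$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\rho_3=(13)(24)(56)$ and $\{\nu_1,\nu_2\}=\{(14),(23)\}$;
\item[(b)] $\rho_3=\rho_2$ and $\nu_1=\nu_2=(14)$;
\item[(c)] $\rho_3=\rho_2$ and $\nu_1=\nu_2=(12)$.
\end{enumerate}
Over $\PP^1_u$ the monodromy group is generated by the $\nu_i$ and their conjugates by $\rho_2$. It is the same over $B'$, since the cover is unbranched at the branch points of $B'\to\PP^1_u$. So $\iota'$ preserves every component of $R'$, and $\sigma$ permutes the components as $\rho_2$ does. In cases (a) and (b) the components are as stated. In case (c) there are four sections and a bisection.

We need two intersection formulas. Let $C$ be a component of the smooth curve $R'$, with degree $n$ and $k$ ramification points over $B'$. From $C^2=R'C=3KC-8n$ and $C^2+KC=k$ we get
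\[4C^2=3k-8n .\]
So a section has square $-2$. In cases (a) and (b) each $C_i$ has $k=4$, hence $C_i^2=-1$.

Next, choose a component $E_i$ in each of the six reducible fibres. A divisor $Z$ supported on $R'$ with $ZF=0$ is torsion on the generic fibre, hence numerically vertical. As $E_i^2=-1$,
\begin{equation}\label{height}
Z^2=-\sum_{i=1}^6(ZE_i)^2 .
\end{equation}
In particular, any two sections in $R'$ meet different components in exactly four of the six fibres.

In case (c) the six pairs of sections are thus separated 24 times in all. So every reducible fibre splits the four sections into two pairs. The permutation $(34)(56)$ preserves each such splitting, so the splitting is the same at all four fibres over $h=0$. Then some pair is separated at most twice, a contradiction.

In cases (a) and (b), the four fibres separating $\Sigma_1$ from $\Sigma_2$ form an invariant set, so they lie over $h=0$. Over $u=0$ and $u=\infty$, the component missing the sections meets $C_1+C_2$ three times. Since $\sigma$ exchanges these fibres, we may number the $C_i$ so that this component meets $C_1$ once over $u=0$ and twice over $u=\infty$.

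Take $Z=C_1-\Sigma_1-\Sigma_2$, so that $Z^2=-5$. These two fibres already contribute $1+4$ to the sum in \eqref{height}. Hence $ZE_i=0$ at the other four, which is the last assertion.
\end{proof}

\begin{pro}\label{caseII}
In case (II) the surface $X$ belongs to $\cN_0$ or $\cN_1$.
\end{pro}

\begin{proof}
Consider the conic bundle $\cC'/\iota'\to\PP^1_u$. Over $u=0,\infty$ the total space is smooth: the local equation $\xi\xi'=t^2$ of $\cC'$ becomes $\xi\xi'=u^{\pm1}$. In these two fibres, contract the component missing the sections. Over each root of $h$, resolve the $A_1$ point and contract the two $(-1)$-curves.

We obtain a $\PP^1$-bundle with two disjoint sections exchanged by $\sigma$. They must have square $0$, so the bundle is $\PP^1_u\times\PP^1_x$. We may assume that the sections are $x=0,\infty$ and that $\sigma(u,x)=(1/u,1/x)$.

By Lemma \ref{config}, the image of $C_1$ meets $x=0$ and $x=\infty$ transversally, exactly over $h=0$. So its equation is $h(u)(x^2+c)+g(u)x=0$ with $\deg g\le2$. It has a double point at some $(\infty,\alpha)$ with $\alpha\ne0,\infty$. The equation therefore has the form
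\[h(u)(x-\alpha)^2+c'x=0\]
with $c'$ constant. The curve passes through $\sigma(\infty,\alpha)=(0,1/\alpha)$, which gives $c'=-(\alpha^2-1)^2/\alpha$. Thus the images of $C_1,C_2$ are the curves \eqref{G}.

The triple $(\alpha,\beta,\gamma)$ now determines the generic fibre of $(\cC,R)$ over $B$. Hence it determines the generic fibre of $X$ up to a quadratic twist. A twist between two fibrations with stable fibres is unramified, since both have unipotent local monodromy. So at most four surfaces correspond to a given triple. As $X$ has three moduli, the triple is general.

The four unramified twists are obtained by taking $\epsilon=0,1$ in \eqref{eq} and either sign of $z$ in \eqref{lift}. Indeed, changing the sign twists by $B'\to B$, while $u$ has even divisor on $B'$ and is not a square there. Finally, the substitution
\[(\alpha,x,z)\mapsto(-\alpha,-x,\sqrt{-1}\,z)\]
preserves \eqref{eq} and changes the sign in \eqref{lift}. So the four surfaces are $S_\epsilon(\pm\alpha,\beta,\gamma)$.
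\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{smooth} and Proposition \ref{new}, the sets $\cM_C,\cN_0,\cN_1$ are distinct components with the stated properties. By case (I) and Proposition \ref{caseII}, every 3-dimensional component is one of them.
\end{proof}

\section{Components of dimensions 2 and 1}

We recall the gluing construction of \cite{Xiao,FK}. Let $\cE_0$ be an elliptic curve of degree $d$ in a principally polarized abelian surface, and let $\cE$ be its complement. Then the surface is the quotient of $\cE_0\times\cE$ by the graph of an isomorphism $\cE_0[d]\cong\cE[d]$ that inverts the Weil pairing. Conversely, every such quotient is principally polarized. If $d\ge2$ and the two curves are not geometrically isogenous, it is not a polarized product, so it is the Jacobian of a unique genus 2 curve. We apply this over $\CC(B)$. The bundle $V_1$ is then the sum of the Hodge bundles of the two elliptic fibrations.

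The modular curve $X(3)$ is a $\PP^1$ with Hodge bundle $\cO(1)$. The group $SL_2(\mathbb F_3)$ acts on $W=H^0(X(3),\cO(1))$, and only $\pm1$ act as scalars. Let $\rho:\pi_1(B)\to SL_2(\mathbb F_3)$ be a homomorphism, and let $W_\rho=N_1\oplus N_2$ be the associated flat bundle. Elliptic fibrations with a level 3 structure twisted by $\rho$ correspond to quotient line bundles
\begin{equation}\label{level}
N_1\oplus N_2\longrightarrow M ,
\end{equation}
where $M$ is the Hodge bundle. For a given $M$ of degree 1, there is no such quotient if $\rho$ takes values in $\pm1$. Otherwise $N_1\not\cong N_2$, and the quotients are parametrized by $\CC^*$.

\begin{pro}\label{split}
The surfaces in $\cM$ with $V_1$ decomposable form three connected components, each irreducible of dimension 2. They have $V_1=L\oplus M$, with $\deg M=1$ and $L$ of order $3$, $4$ and $6$ respectively. For all of them $\dim\cQ\le1$.
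\end{pro}

\begin{proof}
By \cite[Lemma 6.6]{CP}, we have $V_1=L\oplus M$ with $\deg M=1$ and $L$ of finite order $n>1$. After the \'etale base change that trivializes $L$, the surface has irregularity 2, so the Jacobian fibration has a 1-dimensional fixed part. This descends to a smooth elliptic bundle $\cE_0\to B$ with Hodge bundle $L$. In particular $n\in\{2,3,4,6\}$. Let $\cE$ and $d\ge2$ be as above.

Suppose $d=2$. The generic fibre is a double cover of a genus one curve with Jacobian $\cE_0$. This curve has a rational point: of the four fixed points of the involution induced by $j$, exactly three are images of Weierstrass points. So $S$ is birational to a double cover of the surface $\cE_0$, which has $K\equiv0$ and $\chi=0$. The branch curve is a bisection plus fibres, and thus has only simple singularities. The double cover formulas give $K_S^2=4\chi(\cO_S)$, which is false.

So $d\ge3$. As $\cE[d]$ is unramified, the singular fibres of $\cE$ have types $I_{dk_i}$, and $\sum dk_i=12\deg M=12$. The fibres of $X$ are then stable \cite{DM}. The intersection form of the genus 2 fibre restricts to $d$ times that of $\cE$. Hence its local monodromies are the $k_i$-th powers of primitive transvections, and $\delta_0=12/d$. By \eqref{noether}, $K^2=5$ if and only if $d=3$.

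The description \eqref{level} now excludes $n=2$. For $n=3,4,6$, the pair $(B,L)$ determines $\cE_0$ and ranges over an irreducible modular curve. We normalize $M$ by a translation, and there remains a $\CC^*$ of choices in \eqref{level}. Each choice gives a surface in $\cM$ by the computation above, since $\cE$ is not isotrivial and so not isogenous to $\cE_0$. The surface determines these data up to finitely many choices. Thus each $n$ gives an irreducible locus of dimension 2.

The number $n$ is the least degree of an \'etale cover of $B$ that increases the irregularity of $S$, and no such cover exists when $V_1$ is indecomposable. This is a deformation invariant, so the three loci are connected components.

Finally, the Kodaira--Spencer pairing vanishes on $L^2\oplus(L\otimes M)$ and not on $M^2$. By Lemma \ref{Q}, $\cQ\subset H^0(L^2)\oplus H^0(L\otimes M)$, which has dimension 1.
\end{proof}

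\begin{pro}\label{twisted}
There is a 2-dimensional irreducible component of $\cM$ on which $V_1$ is indecomposable and no union of connected components of $R$ has degree 2 over $B$.
\end{pro}

\begin{proof}
Let $\mathbb L$ be a local system on $B$ whose monodromy group is cyclic of order 8 in $GL_2(\mathbb F_3)$. Its determinant defines a connected \'etale double cover $B'\to B$, with involution $\sigma$. On $B'$ the monodromy has order 4. So \eqref{level} gives a $\CC^*$ of fibrations $\cE\to B'$ with $\cE[3]\cong\mathbb L|_{B'}$ and $\deg M=1$.

The fixed points of this monodromy on $X(3)$ are not cusps. So for a parameter near $0$, the fibration $\cE$ has four fibres of type $I_3$, all close to one point of $B'$. Then $\cE$ and $\sigma^*\cE$ have no singular fibre in common, and they are not geometrically isogenous.

The two fibrations induce inverse Weil pairings on $\mathbb L$. Hence $(\cE\times\sigma^*\cE)/\mathbb L$ is principally polarized, and it descends to the Jacobian of a genus 2 fibration over $B$. This has $\delta_0=4$, and its bundle $V_1$ pulls back to $M\oplus\sigma^*M$. By \eqref{noether}, varying $B$ and the parameter gives a 2-dimensional family in $\cM$ with $V_1$ indecomposable.

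The fibration $\cE$ has no section of order 2. Indeed, the quotient by one would have four fibres of type $I_6$ and a Hodge bundle of degree 1. So the generic Jacobian has no rational point of order 2, and $R$ has no subcurve of degree 2. The family therefore lies in none of $\cM_C,\cN_0,\cN_1$, and Theorem \ref{main} concludes the proof.
\end{proof}

\begin{pro}\label{one}
There is a 1-dimensional irreducible component of $\cM$ on which $V_1$ is indecomposable and three connected components of $R$ are sections.
\end{pro}

\begin{proof}
Take $p_1,p_2,p_3\in B$ such that $p_2-p_1,\ p_3-p_1$ is a basis of $B[4]$ with Weil pairing $\sqrt{-1}$. Up to translation these data form an irreducible modular curve, which is preserved by cyclic permutation of the $p_i$. We take a general point of this curve.

Let $s_i$ be a section of $\mathcal L=\cO_B(4p_1)$ with divisor $4p_i$. Put $(c_1,c_2,c_3)=(0,\infty,1)$. Consider forms $H(b,x)\in H^0(\mathcal L)\otimes H^0(\cO_{\PP^1}(3))$ such that, for each $i$,
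\begin{equation}\label{cond}
H(\cdot,c_i)\in\CC s_i,\qquad \partial_xH(\cdot,c_i)\ \text{ vanishes twice at }p_i .
\end{equation}
(At $\infty$ we use the coordinate $1/x$.) These are 15 linear conditions on a space of dimension 16, so there is a solution $H\neq0$.

\smallskip
\emph{Claim 1: $H(\cdot,c_i)\ne0$ for all $i$. In particular $H$ is unique up to a scalar.}
Otherwise, by symmetry, we may assume
\[H=(x-1)(a_0+a_1x+a_2x^2),\qquad a_0\in\CC s_1,\quad a_2\in\CC s_2 .\]
The section $a_1$ vanishes on $2p_1+2p_2\not\sim4p_1$, so $a_1=0$. The condition at $p_3$ then makes $p_3$ a critical point of $s_1/s_2$. If this held at a general point of the modular curve, it would hold for all four points $p_3+k(p_2-p_1)$. But $s_1/s_2$ has at most two critical points besides $p_1,p_2$.

\smallskip
\emph{Claim 2: $c_i$ is a root of $H(p_i,\cdot)$ of multiplicity exactly 2.}
If this fails for one $i$ at a general point of the modular curve, it fails for all $i$. Represent the $c_i$ by vectors $v_i\in\CC^2$ with sum zero. Then $H(p_i,\cdot)$ is the cube of a linear form vanishing at $v_i$, so $H(p_i,v_k)=-H(p_i,v_l)$ for $\{i,k,l\}=\{1,2,3\}$. Multiplying these equations gives
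\[\frac{s_2(p_1)\,s_3(p_2)\,s_1(p_3)}{s_3(p_1)\,s_1(p_2)\,s_2(p_3)}=-1 .\]
The left side is Weil's formula for the pairing of $p_2-p_1$ and $p_3-p_1$, or its inverse. So it equals $\pm\sqrt{-1}$, a contradiction.

\smallskip
By Claim 1, the curve $H=0$ contains no fibre and meets $B\times\{c_i\}$ only over $p_i$. It is reduced. Indeed, a multiple component would be the graph of a function of degree $m\le2$. If $m>0$, then $mp_1\sim mp_2$, which is false. If $m=0$, the cubic $H(p_1,\cdot)$ would have two distinct double roots.

Take a double cover of $B\times\PP^1$ branched along $H=0$ and the three sections $B\times\{c_i\}$. It has $\chi=4$. At $(p_i,c_i)$ the branch curve has the form
\[x(ax^2+a't^2x+a''t^4)+\text{terms of higher weight},\qquad aa''\ne0 .\]
This singularity lowers $\chi$ by one, and it gives a stable fibre with $m=1$ in \eqref{local}. The resulting fibration is not locally trivial, so it has $\chi\ge1$. Hence all other singularities of the branch curve are simple, and $\chi=1$, $\tau=p_1+p_2+p_3$, $K^2=5$.

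The bundle $V_1$ is the subsheaf of $\mathcal L^{1/2}\otimes H^0(\cO_{\PP^1}(1))$ of forms vanishing at the three points $(p_i,c_i)$. A line subbundle of positive degree would lie in $\mathcal L^{1/2}\otimes\ell$ for a constant linear form $\ell$. Since $\ell$ vanishes at no more than one $c_i$, its degree would be at most $2-2=0$. So $V_1$ is stable, and $p_g=q=1$.

Now consider a small deformation of this surface. It still has three sections as connected components of $R$, and three stable fibres over $\tau$ meeting them in the same way. In each reducible conic, contract the component that meets only one section. We get a $\PP^1$-bundle with three disjoint sections, hence a product. The rest of $R$ becomes a curve $H=0$ satisfying \eqref{cond}, where $H(\cdot,c_i)$ has divisor $4p_i$. So the differences of the $p_i$ remain a basis of the 4-torsion. By Claim 1, the deformation is determined by its Albanese curve up to finitely many choices. Thus $\cM$ has dimension 1 at our surface.
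\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Theorem \ref{main} and Proposition \ref{split} give six connected components, each irreducible. The components of Propositions \ref{twisted} and \ref{one} differ from these six. They lie in different connected components of $\cM$, because the degrees of the connected components of $R$ are deformation invariants.
\end{proof}

\end{document}
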